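\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tmax}{\otimes_{\max}}
\DeclareMathOperator{\spc}{sp}
\DeclareMathOperator{\diag}{diag}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[A proper isometry from four elementary matrices]{A proper isometry in a
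maximal tensor square from four elementary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Moradi has shown that the maximal tensor square of a separable unital
residually finite-dimensional $C^*$-algebra can contain a proper isometry, and
so can fail to be quasidiagonal. That proof rests on Kazhdan's property~$(T)$
for $\Z^3\rtimes\SL_3(\Z)$. We give a short proof that quotes no rigidity
theorem and needs only the GNS construction and functional calculus. The
isometry is built from four elementary matrices and one diagonal matrix over
$\F_{17}[x,x^{-1}]$. The spectral gap behind it is obtained by squaring a sum
of four projections.
\end{abstract}
\maketitle

\section{Introduction}

Brown asked whether a maximal tensor product of quasidiagonal $C^*$-algebras
must be quasidiagonal \cite[Question~7.6]{BrownSurvey}. Moradi answered the
question with the following theorem \cite[Theorem~1.1]{Moradi}. The purpose of
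this note is to prove it from first principles.

\begin{theorem}\label{thm:main}
There is a $C^*$-algebra $A$, which is nonzero, separable, unital, residually
finite dimensional and quasidiagonal, for which some $V\in A\tmax A$ satisfies
\[
V^*V=1,\qquad VV^*\ne1.
\]
In particular, $A\tmax A$ is not quasidiagonal.
\end{theorem}

We work in $\Gamma=\GL_4(\F_{17}[x,x^{-1}])$, with the subgroup $H$ generated
by the elementary matrices
\[
e_{12}(1),\qquad e_{23}(1),\qquad e_{31}(x),\qquad e_{14}(1).
\]
Each has order $17$, so the average of its powers is a projection in the group
algebra. Let $d$ be the sum of the four complementary projections. A
calculation involving two generators at a time gives $d^2\ge d/4$. Hence the
projection $p$ onto the kernel of $d$, that is, onto the $H$-invariant vectors,
lies in $C^*(\Gamma)$. The matrix $t=\diag(1,1,1,x)$ satisfies
$t^{-1}Ht\subsetneq H$, which makes $tp+1-p$ a proper isometry. Finally,
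$C^*(\Gamma)$ embeds in $A\tmax A$, where $A$ is generated by the reductions
of $\Gamma$ modulo $x^n-1$.

Throughout, $\lambda_G$ is the left regular representation of a discrete group
$G$, and $G$ is regarded as a group of unitaries in its full $C^*$-algebra
$C^*(G)$. Commutators are group commutators, $[g,h]=ghg^{-1}h^{-1}$. Outside
Section~\ref{sec:qd}, all representations are unital. The references serve only
for attribution; no proof below depends on them.

\subsection{The tensor-product question and its positive cases}

Quasidiagonality passes to minimal tensor products
\cite[Proposition~7.5]{BrownSurvey}, so Brown's question has a positive answer
when one factor is nuclear. Homotopy arguments give a positive answer for full
$C^*$-algebras of free groups, by Brown and Ozawa
\cite[Proposition~7.4.5]{BO}, and of right-angled Artin groups, by Atkinson
\cite[Theorem~4.8]{Atkinson}. A counterexample has to be rigid enough to
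resist such deformations.

\subsection{Proper isometries from property $(T)$}

Eckhardt showed that a full group $C^*$-algebra is infinite when a subgroup
with property~$(T)$ is conjugated properly into itself: the Kazhdan projection
is then equivalent to a proper subprojection \cite[Section~3]{Eckhardt}. That
paper credits the ideas to ChatGPT and this consequence to Willett, and it
builds on the nonsofic groups of OpenAI and of Kun and Thom. Moradi
\cite{Moradi} uses the same mechanism inside $A\tmax A$, with $A$ generated by
regular representations of finite quotients. Ozawa \cite{OzawaR} obtains
infinite \emph{minimal} tensor products of stably finite algebras by a
different argument, from property~$(T)$ of $\SL_3(\Z)$. There the two factors
cannot both be quasidiagonal.

The subgroup in \cite{Moradi}, and in the example given in \cite{Eckhardt}, is
$\Z^3\rtimes\SL_3(\Z)$. Its property~$(T)$ is the deep step, and both papers
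quote it. The standard proof establishes property~$(T)$ for the Lie group
$\R^3\rtimes\SL_3(\R)$, and then uses the finite covolume of $\SL_3(\Z)$ and
the inheritance of property~$(T)$ by lattices \cite[Example~1.7.4(i)]{BHV}.
Shalom's alternative combines relative property~$(T)$ with bounded generation
\cite{Shalom}.

\subsection{Angles between finite subgroups, and this proof}

We keep the conjugated projection of \cite{Eckhardt,Moradi} and Moradi's way of
forming $A$. What is removed is the deep step. It is replaced by
Lemma~\ref{lem:pair}, which concerns two unitaries commuting up to a root of
unity, and by the one-line identity \eqref{eq:square}. The contribution of this
note is a choice of generators for which this is enough, and for which the
inclusion $t^{-1}Ht\subset H$ is a single commutator identity. We never need to
determine which matrices belong to $H$.

The ingredients of the estimate are known. Deducing a spectral gap from the
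angles between the fixed spaces of finite subgroups is the method of Dymara and
Januszkiewicz \cite{DJ}, Ershov and Jaikin-Zapirain \cite{EJ}, and Kassabov
\cite{Kassabov}. The angle in Lemma~\ref{lem:pair} is that of a finite
Heisenberg group \cite[Section~4]{EJ}. The inequality $d^2\ge d/4$ implies that
$H$ has property~$(T)$, a fact also covered by \cite[Theorem~1.2]{EJ}. Proving
a gap by squaring a sum of projections is familiar from spin chains
\cite{Knabe,FNW}; compare also \cite{OzawaT}. Kazhdan subgroups that are
conjugated into themselves were built from elementary matrices over Laurent
polynomial rings by Kun and Thom; see the adaptation in
\cite[Section~3]{GYZ}, which takes property~$(T)$ from \cite{EJ}. Lastly, the
passage from $C^*(\Gamma)$ to the tensor square is the standard diagonal
embedding given by Fell absorption \cite[Chapter~8]{Pisier}.

\section{Isometries in quasidiagonal algebras}\label{sec:qd}

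\begin{definition}
Let $B$ be a separable $C^*$-algebra. We call $B$ \emph{residually finite
dimensional} if each nonzero element has nonzero image in some
finite-dimensional representation. We call $B$ \emph{quasidiagonal} if there
are a faithful, possibly degenerate, representation $\pi$ on a separable
Hilbert space and finite-rank projections $F_n$ increasing strongly to $I$,
such that $\norm{F_n\pi(b)-\pi(b)F_n}\to0$ for all $b\in B$.
\end{definition}

The following standard fact is needed only for the last sentence of
Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:finite}
Every isometry $s$ in a unital quasidiagonal $C^*$-algebra is unitary.
\end{lemma}

\begin{proof}
With $\pi$ and $F_n$ as above, $W=\pi(s)+I-\pi(1)$ is an isometry that
asymptotically commutes with $F_n$. So $X_n=F_nWF_n$ satisfies
$\norm{F_n-X_n^*X_n}\to0$. On the finite-dimensional range of $F_n$, the
operators $X_n^*X_n$ and $X_nX_n^*$ are unitarily equivalent, whence
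$\norm{F_n-X_nX_n^*}\to0$. Taking strong limits gives $WW^*=I$, that is,
$\pi(ss^*)=\pi(1)$. Thus $ss^*=1$.
\end{proof}

\section{The matrix group and its completion}

Let $R=\F_{17}[x,x^{-1}]$, and let $\Gamma=\GL_4(R)$, a countable group. For
$n\ge1$, reduction modulo $x^n-1$ is a homomorphism $r_n$ from $\Gamma$ to the
finite group $G_n=\GL_4\bigl(R/(x^n-1)\bigr)$. A nonzero Laurent polynomial is
not divisible by $x^n-1$ once $n$ exceeds the difference between its highest
and lowest exponents. Therefore
\begin{equation}\label{eq:rf}
g\ne1\quad\Longrightarrow\quad r_n(g)\ne1\ \text{ for all large }n.
\end{equation}
On $\cK=\bigoplus_{n\ge1}\ell^2(G_n)$, put
\begin{equation}\label{eq:algebra}
u_g=\bigoplus_{n\ge1}\lambda_{G_n}(r_n(g)),
\qquad
A=C^*(u_g:g\in\Gamma)\subset\B(\cK).
\end{equation}

\begin{proposition}\label{prop:factor}
The nonzero separable unital algebra $A$ is residually finite dimensional and
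quasidiagonal. The assignment $u_g\mapsto\lambda_\Gamma(g)$ extends to a
representation of $A$.
\end{proposition}

\begin{proof}
The algebra $A$ is block diagonal with finite-dimensional blocks. The blocks
give a separating family of representations, and the projection $F_n$ onto the
first $n$ blocks commutes with $A$. This proves the first assertion.

Let $\varphi_n$ be the vector state of $A$ at $\delta_1\in\ell^2(G_n)$, and let
$\varphi$ be a weak$^*$ cluster point of $(\varphi_n)$. By \eqref{eq:rf},
$\varphi(u_g)=0$ for $g\ne1$. So in the GNS representation $(\pi,\xi)$ of
$\varphi$, the vectors $\pi(u_h)\xi$, $h\in\Gamma$, form an orthonormal basis.
On this basis $\pi(u_g)$ acts as left translation by $g$.
\end{proof}

\section{Four elementary matrices and their invariant vectors}

For $i\ne j$ and $r\in R$, let $e_{ij}(r)\in\Gamma$ be the identity matrix with
$r$ inserted in position $(i,j)$. Matrix multiplication gives
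\begin{equation}\label{eq:steinberg}
\begin{aligned}
[e_{ij}(r),e_{jk}(r')]&=e_{ik}(rr')&&\text{if $i,j,k$ are distinct},\\
[e_{ij}(r),e_{kl}(r')]&=1&&\text{if $j\ne k$ and $i\ne l$}.
\end{aligned}
\end{equation}
Let $H\subset\Gamma$ be generated by the following elements of order $17$:
\[
s_1=e_{12}(1),\qquad s_2=e_{23}(1),\qquad s_3=e_{31}(x),\qquad s_4=e_{14}(1).
\]
By \eqref{eq:steinberg}, $s_4$ commutes with $s_1$ and $s_2$, while
\[
[s_1,s_2]=e_{13}(1),\quad [s_2,s_3]=e_{21}(x),\quad
[s_3,s_1]=e_{32}(x),\quad [s_3,s_4]=e_{34}(x).
\]
The second line of \eqref{eq:steinberg} shows that each of these commutators
commutes with the two generators forming it. So the next lemma applies in
$C^*(\Gamma)$ to all six pairs of generators.

\begin{lemma}\label{lem:pair}
Let $a,b$ be unitaries in a unital $C^*$-algebra such that $a^{17}=b^{17}=1$
and $z=[a,b]$ commutes with $a$ and $b$. Put
\[
P=\frac1{17}\sum_{k=0}^{16}a^k,\qquad
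Q=\frac1{17}\sum_{k=0}^{16}b^k,\qquad
S=(1-P)+(1-Q).
\]
Then $S^2\ge\frac34S$.
\end{lemma}

\begin{proof}
Represent the algebra faithfully, so that $P$ and $Q$ are the projections onto
the vectors fixed by $a$ and by $b$. From $aba^{-1}=zb$ we get
$ab^k=z^kb^ka$, and $k=17$ gives $z^{17}=1$. The Hilbert space is thus the
orthogonal sum of the eigenspaces of $z$. These reduce $a$ and $b$, so we may
assume that $z$ is a scalar.

If $z=1$, then $P$ and $Q$ commute, so $\spc(S)\subset\{0,1,2\}$ and the
inequality holds.

Suppose that $z\ne1$. For $1\le k\le16$, the operator $b^k$ carries the range
of $P$ into the eigenspace of $a$ for the eigenvalue $z^k$, and $z^k\ne1$
because $17$ is prime. Hence $Pb^kP=0$. It follows that $PQP=\frac1{17}P$, and
so $\norm{QP}\le\frac14$. For $T=P+Q$ and any vector $\xi$, this gives
\[
\norm{T\xi}^2
\le\norm{P\xi}^2+\norm{Q\xi}^2+\tfrac12\norm{P\xi}\norm{Q\xi}
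\le\tfrac54\bigl(\norm{P\xi}^2+\norm{Q\xi}^2\bigr)
=\tfrac54\langle T\xi,\xi\rangle .
\]
Thus $T^2\le\frac54T$, so $T\le\frac54$. Then $S=2-T\ge\frac34$, which implies
$S^2\ge\frac34S$.
\end{proof}

\begin{proposition}\label{prop:projection}
The algebra $C^*(\Gamma)$ contains a projection $p$ whose range in every
representation is the space of $H$-invariant vectors.
\end{proposition}

\begin{proof}
Consider the projections $q_i=1-\frac1{17}\sum_{k=0}^{16}s_i^k$ and their sum
$d=q_1+q_2+q_3+q_4$. Each index lies in three of the six pairs $i<j$. Expanding
the squares, and then applying Lemma~\ref{lem:pair}, we find
\begin{equation}\label{eq:square}
d^2+2d=\sum_{i<j}(q_i+q_j)^2\ \ge\ \frac34\sum_{i<j}(q_i+q_j)=\frac94\,d .
\end{equation}
So $d^2\ge d/4$, and $\spc(d)\subset\{0\}\cup[\frac14,4]$. The indicator
function of $\{0\}$ is therefore continuous on $\spc(d)$. Put
$p=\mathbf 1_{\{0\}}(d)$. In any representation the range of $p$ is
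$\ker d=\bigcap_i\ker q_i$, and $\ker q_i$ consists of the vectors fixed by
$s_i$.
\end{proof}

\section{A representation detecting the full group algebra}

\begin{proposition}\label{prop:diagonal}
The unital $*$-homomorphism $\iota:C^*(\Gamma)\to A\tmax A$ determined by
$\iota(g)=u_g\otimes u_g$ is injective.
\end{proposition}

\begin{proof}
Let $\sigma$ be a faithful representation of $C^*(\Gamma)$ on $\cH$. Define two
commuting unitary representations of $\Gamma$ on $\ell^2(\Gamma)\otimes\cH$ by
\[
\alpha_g(\delta_h\otimes\xi)=\delta_{gh}\otimes\sigma(g)\xi,
\qquad
\beta_g(\delta_h\otimes\xi)=\delta_{hg^{-1}}\otimes\xi .
\]
The unitaries $\delta_h\otimes\xi\mapsto\delta_h\otimes\sigma(h)\xi$ and
$\delta_h\otimes\xi\mapsto\delta_{h^{-1}}\otimes\xi$ conjugate
$\lambda_\Gamma\otimes I$ to $\alpha$ and to $\beta$, respectively. By
Proposition~\ref{prop:factor}, the assignments $u_g\mapsto\alpha_g$ and
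$u_g\mapsto\beta_g$ therefore extend to commuting representations of $A$. Their
product is a representation $\Sigma$ of $A\tmax A$, and
\[
\Sigma(\iota(g))(\delta_1\otimes\xi)
=\alpha_g\beta_g(\delta_1\otimes\xi)=\delta_1\otimes\sigma(g)\xi
\qquad(g\in\Gamma).
\]
So $\Sigma\circ\iota$ contains the faithful representation $\sigma$, and
$\iota$ is injective.
\end{proof}

\section{The isometry}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=\diag(1,1,1,x)\in\Gamma$. It commutes with $s_1,s_2,s_3$, and by
\eqref{eq:steinberg},
\[
t^{-1}s_4t=e_{14}(x)=[s_1,[s_2,[s_3,s_4]]]\in H .
\]
Thus $t^{-1}Ht\subset H$. If a vector $\xi$ in a representation of $\Gamma$ is
$H$-invariant, then so is $t\xi$, since $ht\xi=t(t^{-1}ht)\xi=t\xi$ for
$h\in H$. For the projection $p$ of Proposition~\ref{prop:projection}, this
says that $(1-p)tp=0$. Hence the element $v=tp+(1-p)$ of $C^*(\Gamma)$ satisfies
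\[
v^*v=1,\qquad vv^*=tpt^{-1}+(1-p).
\]

Suppose that $vv^*=1$. Then $t^{-1}$ commutes with $p$, so it preserves the
$H$-invariant vectors in every representation. In $\ell^2(\Gamma/H)$ the vector
$\delta_H$ is $H$-invariant, and hence so is $\delta_{t^{-1}H}$. In particular
$s_4t^{-1}H=t^{-1}H$, which means that
\[
e_{14}(x^{-1})=ts_4t^{-1}\in H .
\]
This is impossible, because every matrix in $H$ has its entries in
$\F_{17}[x]$. So $vv^*\ne1$.

The algebra $A$ of \eqref{eq:algebra} has the stated properties by
Proposition~\ref{prop:factor}. By Proposition~\ref{prop:diagonal}, the element
$V=\iota(v)$ of $A\tmax A$ satisfies $V^*V=1$ and $VV^*\ne1$. By
Lemma~\ref{lem:finite}, $A\tmax A$ is not quasidiagonal.
\end{proof}

\begin{remark}
The prime $17$ was chosen to keep the constants rational. Over $\F_\ell$ the
same calculation gives $d^2\ge(1-3/\sqrt\ell)\,d$, so any prime $\ell\ge11$
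would do.
\end{remark}

\begin{remark}
Some spectral gap is present in every example. Given any $A$ and $V$ as in
Theorem~\ref{thm:main}, choose $y$ in the algebraic tensor square with
$\norm{y-V}<1$. Then $V^*y$ is invertible and $V^*$ is not, so $y$ is left
invertible but not invertible. Hence $0$ is an isolated point of $\spc(yy^*)$
in $A\tmax A$. The minimal norm does not see this point: the minimal tensor
square is residually finite dimensional, hence finite, so $y$ is invertible
there.
\end{remark}

\end{document}
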